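\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\diag}{\operatorname{diag}}

\title[A short proof of the seven-factor theorem]{A short proof of the seven-factor theorem for $3\times3$ embeddable stochastic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Robert's theorem that seven elementary
row-stochastic factors suffice to represent any embeddable $3\times3$
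row-stochastic matrix. Two rewriting rules reduce the problem to a single word
of length eight, and two explicit factorizations shorten that word.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the bang--bang theorem for Markov
processes with three states. The question goes back to work of Goodman,
Johansen, Ramsey, and Frydman
\cite{Goodman,Johansen,JR,FrydmanEmb,FrydmanStr,FrydmanNum}, and it was settled
recently by Robert \cite{Robert}.

A row-stochastic matrix $P$ is \emph{embeddable} if $P=P(0,1)$ for a continuous
family of row-stochastic matrices $P(s,t)$, $0\leq s\leq t$, satisfying
\[
P(s,s)=I,\qquad P(r,s)P(s,t)=P(r,t)\quad(r\leq s\leq t).
\]
The basic examples are the \emph{elementary row-stochastic} (e.r.s.) matrices
\[
K_{ij}(t)=I+t(E_{ij}-E_{ii}),\qquad i\neq j,\quad 0\leq t<1,
\]
where the $E_{ij}$ are the matrix units. For three states, Johansen and Ramsey
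\cite{JR} proved that finitely many e.r.s.\ factors always suffice. Frydman
described the products of six factors \cite{FrydmanStr} and found an embeddable
matrix that needs seven \cite{FrydmanNum}. The bound in the following theorem
is therefore optimal.

\begin{theorem}[Robert \cite{Robert}]\label{thm:main}
If $P$ is an embeddable $3\times3$ row-stochastic matrix, then $P$ is a product
of at most seven e.r.s.\ matrices.
\end{theorem}

In Goodman's geometric language, the theorem says that seven pull-in moves can
replace any decreasing path of nondegenerate triangles. See \cite{Robert} for
this translation and \cite{KORRW} for polygons with more vertices.

The proof in \cite{Robert} rests on Frydman's six-factor test, Frydman's spiral
theorem, and the theorem of Johansen and Ramsey. It follows a path to its first
exit from the set of seven-factor products. The possible exit points form a
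three-parameter family, which is divided into regions and treated through the
discriminants of several quadratics.

We show directly that any product of eight factors can be rewritten with seven.
Section~\ref{sec:reduction} reduces this to one spiral word by counting certain
adjacent pairs of letters. Section~\ref{sec:spiral} shortens the spiral in two
cases, each by one matrix identity. No outside result is assumed.

Several ingredients come from earlier work. The homogeneous formulation is
taken from \cite{Robert}. The preliminary lemmas are known in substance; we
credit them where they occur and include their proofs. The conclusion of
Section~\ref{sec:reduction} is the case we need of Frydman's spiral theorem
\cite[Theorem~3.1]{FrydmanStr}. Writing a factorization as a shuffle of a barred
and an unbarred word is a device from total positivity \cite{FZ}; see \cite{LP}
for cyclically indexed generators. The main new step is the argument of
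Section~\ref{sec:spiral}.

\section{Preliminaries}\label{sec:preliminaries}

Matrices are $3\times3$ unless stated otherwise. A matrix is called positive,
or nonnegative, if all its entries are.

\subsection{The stochastic formulation}

The embedding hypothesis enters only through the following fact, due to Goodman
\cite{Goodman} and Johansen \cite{Johansen}.

\begin{lemma}\label{lem:limit}
An embeddable matrix $P$ has positive determinant and is a limit of finite
products of e.r.s.\ matrices.
\end{lemma}

\begin{proof}
Write $P=Q_1\cdots Q_n$ with $Q_m=P(\frac{m-1}n,\frac mn)$, and let $\delta_m$
be the sum of the off-diagonal entries of $Q_m$. By uniform continuity,
$\max_m\delta_m\to0$ as $n\to\infty$. Since
$\det Q_m=1-\delta_m+O(\delta_m^2)$, we have $0<\det Q_m\leq e^{-\delta_m/2}$
for large $n$. Hence $\det P>0$ and $\sum_m\delta_m\leq-2\log\det P$.

Replace $Q_m$ by the product, in any order, of the six matrices
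$K_{ij}((Q_m)_{ij})$. This changes $Q_m$ by $O(\delta_m^2)$. Row-stochastic
matrices have norm one in the maximum row-sum norm, so the whole product
changes by $O(\sum_m\delta_m^2)$, which tends to zero.
\end{proof}

\subsection{The homogeneous formulation}

Put $X_{ij}(t)=I+tE_{ij}$ for $i\neq j$ and real $t$. Multiplying by $X_{ij}(t)$
on the left adds $t$ times row $j$ to row $i$. Multiplying on the right adds $t$
times column $i$ to column $j$.

Let $L_{ij}$ be the set of matrices whose diagonal entries are positive, whose
$(i,j)$ entry is nonnegative, and whose other entries vanish. We call these six
semigroups \emph{letters} and write
\[
a=L_{12},\quad b=L_{23},\quad c=L_{31},\qquad
\bar a=L_{21},\quad \bar b=L_{32},\quad \bar c=L_{13}.
\]
A \emph{word} $w$ is a string of letters, of length $|w|$. It also denotes the
product of these sets, and equalities and inclusions between words refer to
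these products. In particular, equal adjacent letters merge: $aa=a$.

\begin{definition}
The set $R_n$ is the union of all words of length $n$.
\end{definition}

Clearly $R_n\subseteq R_{n+1}$. Each letter is stable under multiplication on
either side by positive diagonal matrices, so diagonal factors can be moved
through a word. Thus the elements of $R_n$ are the products
\[
DX_{i_1j_1}(t_1)\cdots X_{i_nj_n}(t_n),
\]
with $D$ a positive diagonal matrix and all $t_m\geq0$. Likewise, since every
element of $L_{ij}$ has the form $DK_{ij}(t)$, every element of $R_n$ is a
positive diagonal matrix times $n$ e.r.s.\ matrices. If the element is
row-stochastic, comparing row sums shows that this diagonal matrix is $I$.

The sets $R_n$ are preserved by transposition and by relabeling the states. The
relabeling $1\to2\to3\to1$ acts by $a\to b\to c\to a$ and
$\bar a\to\bar b\to\bar c\to\bar a$. We call its powers \emph{rotations}.
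Exchanging two states interchanges the barred and the unbarred letters.

Here are the two rewriting rules. The first is Frydman's commutation rule (see
\cite[Section~2]{KORRW}).

\begin{lemma}\label{lem:rules}
\begin{enumerate}[(i)]
\item Every unbarred letter commutes with every barred letter.
\item Every word in $a$ and $b$ is contained in $ba\bar c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By rotation it is enough to consider $a$. The matrix $X_{12}(s)$ commutes
with $X_{32}(t)$ and with $X_{13}(t)$. By Gaussian elimination, both $a\bar a$
and $\bar aa$ are the set of block matrices $\diag(C,d)$, where $d>0$ and $C$ is
a nonnegative $2\times2$ matrix with positive determinant.

(ii) We have $X_{23}(y)X_{12}(x)X_{13}(z)=I+xE_{12}+yE_{23}+zE_{13}$. So
$ba\bar c$ is the semigroup of all nonnegative upper triangular matrices with
positive diagonal.
\end{proof}

By (i), every word equals $uv$, where $u$ is its string of unbarred letters and
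$v$ its string of barred letters, and all shuffles of $u$ with $v$ give the same
set. Suppose that $u=u_1ru_2$, where $r$ is a word in $a$ and $b$, and split
$v=v_1v_2$ at any place. Applying (ii) to the shuffle $u_1v_1\,r\,u_2v_2$ gives
\begin{equation}\label{eq:rewrite}
(u_1\,r\,u_2)(v_1v_2)\subseteq(u_1\,ba\,u_2)(v_1\,\bar c\,v_2).
\end{equation}

\subsection{The threshold region}

Put $G(A)=A_{11}A_{22}A_{33}-\det A$. Let $\G$ be the set of nonnegative
matrices with $\det A>0$ and $G(A)\geq0$. This is a semigroup, because
$(AB)_{ii}\geq A_{ii}B_{ii}$ for nonnegative matrices. It contains all the
letters, and therefore all words. (This is Goodman's inequality
\cite{Goodman}.)

\begin{definition}
The \emph{threshold region} $\T$ is the set of matrices in $\G$ that have a zero
entry.
\end{definition}

This set is preserved by transposition, by relabeling, and by multiplication by
positive diagonal matrices. The next lemma is due to Frydman
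\cite[Theorem~3.1]{FrydmanEmb}, \cite[Lemma~2.1]{FrydmanStr}.

\begin{lemma}\label{lem:threshold}
Every $B\in\T$ lies in $R_5$. If moreover $G(B)=0$, then $B\in R_4$.
\end{lemma}

\begin{proof}
The diagonal entries of $B$ are positive. After relabeling and scaling rows,
\[
B=\begin{pmatrix}1&p&0\\ x&m&q\\ z&y&1\end{pmatrix},
\qquad G(B)=px+qy-pqz.
\]
Let $\alpha$ be the largest number in $[0,z]$ with $\alpha p\leq y$. Put
$\beta=z-\alpha$, $y'=y-\alpha p$, and $x'=x-\beta q$. Then $G(B)=px'+qy'$ and
\[
B=X_{31}(\alpha)\,X_{21}(x')\,X_{23}(q)\,\diag(1,\det B,1)\,
X_{12}(p)\,X_{32}(y')\,X_{31}(\beta).
\]
Either $\beta=0$ and $x'=x$, or else $p>0$, $y'=0$, and $x'=G(B)/p$. In both
cases the six parameters are nonnegative and one of them vanishes, so
$B\in R_5$. If $G(B)=0$, then $px'=qy'=0$, so two of them vanish.
\end{proof}

Attaching two letters to a threshold matrix costs only one extra factor. This
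fact underlies Frydman's description of $R_6$ \cite[Theorem~2.1]{FrydmanStr};
compare \cite[Section~2]{Robert}.

\begin{lemma}\label{lem:two}
For any letters $L$ and $L'$, the sets $\T LL'$, $L'\T L$, and $L'L\T$ are
contained in $R_6$.
\end{lemma}

\begin{proof}
By transposition it suffices to treat the first two sets. Absorbing diagonal
factors into $\T$, we may write the given matrix as $C_\tau$, where
\[
C_0=BX_{ij}(\sigma),\qquad B\in\T,\quad\sigma\geq0,
\]
and $C_\theta$, for $0\leq\theta\leq\tau$, is $C_0X_{k\ell}(\theta)$ for the
first set and $X_{k\ell}(\theta)C_0$ for the second. If $C_0$ has a zero entry,
then $C_0\in\T\subseteq R_5$ and we are done.

Otherwise every $C_\theta$ is positive. Form $B_\theta$ by subtracting from
column $j$ of $C_\theta$ the largest multiple of column $i$ that leaves it
nonnegative. Then $B_\theta$ is nonnegative, has a zero entry and positive
determinant, and depends continuously on $\theta$. Also
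$C_\theta\in B_\theta L_{ij}$. Since $C_0$ is positive, the zero entry of $B$
lies in column $j$, and so $B_0=B$. In particular $G(B_0)\geq0$.

If $G(B_\tau)\geq0$, then $B_\tau\in R_5$ and $C_\tau\in R_6$. If not, then
$G(B_\theta)=0$ for some $\theta\in[0,\tau]$. For this $\theta$ we have
$B_\theta\in R_4$ and $C_\theta\in R_5$, and the remaining factor
$X_{k\ell}(\tau-\theta)$ gives $C_\tau\in R_6$.
\end{proof}

\section{Reduction to the spiral}\label{sec:reduction}

In this section we show that only one word of length eight needs attention.
Call two adjacent letters a \emph{link} if they have the form $L_{ij}L_{jk}$
with $i,j,k$ distinct. The links are
\[
ab,\quad bc,\quad ca,\qquad \bar b\bar a,\quad \bar c\bar b,\quad \bar a\bar c.
\]

\begin{proposition}\label{prop:reduction}
If $A\in R_8\setminus R_7$, then, after relabeling the states,
$A\in bacbacba$.
\end{proposition}

\begin{proof}
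Among the eight-letter words $uv$ containing $A$, with $u$ unbarred and $v$
barred, choose one with the fewest links. As $A\notin R_7$, no two adjacent
letters are equal, and no word of this form containing $A$ has at most eight
letters and fewer links. Exchanging two states if necessary, we may assume that
$|u|\geq4$.

\smallskip
\noindent\emph{Step 1: $u$ has no links.}
Consider any link in $u$. After a rotation it is $ab$. Write $u=u_1ru_2$, where
$r$ is the maximal block of $a$'s and $b$'s containing this link. Any letter of
$u$ adjacent to $r$ is a $c$, so $u_1\,ba\,u_2$ has fewer links than $u$. We can
apply \eqref{eq:rewrite} in two situations.
\begin{itemize}
\item If $\bar c$ occurs in $v$, put the new $\bar c$ next to an old one. They
merge, and $v$ is unchanged.
\item If $\bar c$ does not occur in $v$ and $|r|\geq3$, put the new $\bar c$
just after a $\bar b$, or at the start of $v$ if there is no $\bar b$. The only
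pairs this can create in $v$ are $\bar b\bar c$ and $\bar c\bar a$, which are not
links.
\end{itemize}
In both situations the length does not increase and the number of links drops,
which is impossible. Hence $r=ab$, and $\bar c$ does not occur in $v$.

Since $r=ab$, a neighboring letter of $u$ extends the link to $cab$ or $abc$,
and so forms another link. The argument applies to every link of $u$, so $u$ is
a block of $abcabc\cdots$. Having at least four letters, $u$ contains all of
$ab$, $bc$, $ca$. Therefore $v$ contains none of $\bar c$, $\bar a$, $\bar b$.
So $v$ is empty, and $u=abcabcab$ after a rotation. Four applications of
\eqref{eq:rewrite} and its rotations now give
\[
ab\;ca\;bc\;ab\subseteq(ba\;ac\;cb\;ba)(\bar a\bar b\bar c\bar c)
=bacba\,\bar a\bar b\bar c.
\]
The last word has eight letters and no links, a contradiction. Thus $u$ has no
links, which means that it is a block of $cbacba\cdots$.

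\smallskip
\noindent\emph{Step 2: $v$ is empty.}
Suppose not. If $|u|\geq5$, then $u$ has four-letter blocks with two different
first letters. If $|u|=4$, then $|v|=4$ and $v$ contains two different letters.
In either case we can choose a four-letter block of $u$ and a letter of $v$ that
is not the barred version of the first letter of that block. After a rotation,
the block is $cbac$ and the letter is $\bar a$ or $\bar b$. Some shuffle of $u$
with $v$ therefore contains the block $cbac\,\bar a$ or $cbac\,\bar b$.

The matrices in $ba$ have $(1,3)$ entry zero. Multiplication by the lower
triangular letters $c,\bar a,\bar b$ preserves this zero, so our five-letter
block lies in $\T$. By Lemma~\ref{lem:two}, it extends to a seven-letter block
contained in $R_6$. Then $A\in R_7$, a contradiction.

\smallskip
So $|u|=8$, and a rotation turns $u$ into $bacbacba$.
\end{proof}

\section{The eight-letter spiral}\label{sec:spiral}

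We now shorten the remaining word and deduce the main theorem.

\begin{proposition}\label{prop:spiral}
The word $bacbacba$ is contained in $R_7$.
\end{proposition}

\begin{proof}
Up to a diagonal factor, a matrix in this word is a product of eight matrices
$X_{ij}$, and we may assume that all eight parameters are positive. If the two
middle factors are $X_{23}(\beta)X_{12}(\alpha)$, conjugation by
$\diag(1,\alpha,\alpha\beta)$ makes both of their parameters equal to $1$. It
therefore suffices to consider $A=X_{23}(h)\,M\,X_{12}(k)$, where
\begin{align*}
M&=X_{12}(s)X_{31}(y)X_{23}(1)X_{12}(1)X_{31}(x)X_{23}(t)\\
&=\begin{pmatrix}
1+sx&1+s&s+t+st\\
x&1&1+t\\
x+y&y&1+ty
\end{pmatrix}
\end{align*}
and $h,k,s,t,x,y>0$. Note that $\det M=1$.

Transposing and then exchanging the states $1$ and $3$ preserves $R_7$ and the
form of $A$, while swapping $h\leftrightarrow k$, $s\leftrightarrow t$, and
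$x\leftrightarrow y$. So we may assume that
\begin{equation}\label{eq:wlog}
sy\leq tx.
\end{equation}
Put $\Delta=xy-x-y$.

\smallskip
\noindent\emph{Case 1: $s\Delta>x$.}
Then $\Delta>0$, so $x,y>1$. By \eqref{eq:wlog}, $t\Delta\geq sy\Delta/x>y$.
Consider
\[
B=X_{32}(-1)\,M\,X_{21}\Bigl(-\frac y{y-1}\Bigr)
=\begin{pmatrix}
\dfrac{s\Delta-1}{y-1}&1+s&s+t+st\\[3mm]
\dfrac{\Delta}{y-1}&1&1+t\\[3mm]
0&y-1&t(y-1)
\end{pmatrix}.
\]
This matrix is nonnegative and has determinant $1$. The product of its diagonal
entries is
\[
t(s\Delta-1)>\frac{y(x-1)}\Delta=\frac{\Delta+x}\Delta>1.
\]
Hence $B\in\T$. The upper triangular letters $a$ and $b$ preserve the zero in
position $(3,1)$, so $bBa\subseteq\T$. By Lemma~\ref{lem:rules}(i) and
Lemma~\ref{lem:two},
\[
A\in b\,\bar b\,B\,\bar a\,a=\bar b\,(bBa)\,\bar a
\subseteq\bar b\,\T\,\bar a\subseteq R_6.
\]

\smallskip
\noindent\emph{Case 2: $s\Delta\leq x$.}
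Put $\eta=h/x$ and $\lambda=1+\eta(x+y)>1$. We absorb $X_{23}(h)$ into $M$ and
restore the central entry to $1$ by a column operation:
\begin{align*}
N_0&=X_{23}(h)\,M\,X_{12}(-\eta y/\lambda)\\
&=\begin{pmatrix}
1+sx&\bigl(1+s+\eta(x-s\Delta)\bigr)/\lambda&s+t+st\\
\lambda x&1&1+t+\eta x(1+ty)\\
x+y&y/\lambda&1+ty
\end{pmatrix}.
\end{align*}
This matrix is positive, since $s\Delta\leq x$. Also
$A=N_0X_{12}(k+\eta y/\lambda)$, so it is enough to show that $N_0\in R_6$. For
$0\leq\theta\leq1$ put
\[
N_\theta=X_{12}(-\theta s/\lambda)\,N_0\,X_{23}(-\theta\lambda t).
\]
Then $\det N_\theta=1$, and the diagonal entries of $N_\theta$ are
\[
1+(1-\theta)sx,\qquad 1,\qquad 1+(1-\theta)ty.
\]
Thus $G(N_\theta)\geq0$ throughout. At $\theta=1$ the upper right entry is
\begin{align*}
(N_1)_{13}
&=(N_0)_{13}-\frac s\lambda(N_0)_{23}-\lambda t\,(N_0)_{12}+st\\
&=\eta\Bigl[\frac{s(y-t\Delta)}\lambda-t(x-s\Delta)\Bigr].
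\end{align*}
By \eqref{eq:wlog}, $s(y-t\Delta)\leq t(x-s\Delta)$. The right side of this
inequality is nonnegative and $\lambda>1$, so $(N_1)_{13}\leq0$.

There is therefore a first $\theta\in(0,1]$ at which some entry of $N_\theta$
vanishes. For this $\theta$ we have $N_\theta\in\T$. Lemma~\ref{lem:two} gives
$N_0\in a\,\T\,b\subseteq R_6$, and hence $A\in R_7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:reduction} and~\ref{prop:spiral} give $R_8=R_7$. By
induction, $R_n=R_7$ for all $n\geq7$. A finite product of e.r.s.\ matrices is
thus a row-stochastic element of $R_7$, and so is a product of seven e.r.s.\
matrices, some of which may be the identity.

By Lemma~\ref{lem:limit}, $P$ is a limit of such products. Pass to a subsequence
along which the seven pairs of indices are constant and the seven parameters
converge in $[0,1]$. Then
\[
P=K_{i_1j_1}(t_1)\cdots K_{i_7j_7}(t_7),\qquad 0\leq t_m\leq1.
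\]
Since $\prod_m(1-t_m)=\det P>0$, every $t_m$ is less than $1$.
\end{proof}

\section*{Statement on the use of artificial intelligence}

This note was written by Claude, an AI model made by Anthropic, starting from
\cite{Robert}. The calculations were done without computer algebra.

\end{document}
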